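# A one-page proof of the mixed weak-type inequality of Li, Ombrosi and Pérez

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Ombrosi and Pérez proved that $f\mapsto M(fv)/v$ maps $L^1(uv)$ to $L^{1,\infty}(uv)$ whenever $u\in A_1$ and $v\in A_\infty$. We prove this using the standard Calderón–Zygmund cubes, Hölder's inequality on each cube, and the layer-cake formula. The argument also improves the constant and extends to Calderón–Zygmund operators without extrapolation.

## 1. Introduction

Let $M$ be the Hardy–Littlewood maximal operator over cubes in $\mathbb R^n$.

**Theorem 1** (Li–Ombrosi–Pérez [LOP]). *Let $u\in A_1$ and $v\in A_\infty$. There is a constant $C$, depending only on $n$, $[u]_{A_1}$ and $[v]_{A_\infty}$, such that*

$$
\Big\|\frac{M(fv)}{v}\Big\|_{L^{1,\infty}(uv)}\le C\,\|f\|_{L^1(uv)}. \tag{1}
$$

### Previous work

Following work of Muckenhoupt and Wheeden [MW], Sawyer [S] proved (1) for $u,v\in A_1$ on the line. Cruz-Uribe, Martell and Pérez [CMP] proved it in $\mathbb R^n$ when $u\in A_1$ and either $v\in A_1$ or $uv\in A_\infty$, and they conjectured Theorem 1. There are other proofs when $uv\in A_\infty$ [CR, PR]. In Theorem 1, however, $uv$ need not even be locally integrable.

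To our knowledge, the simplest proof of the full theorem so far is the original one in [LOP]. It sorts the Calderón–Zygmund cubes of $fv$ by the size of the average of $v$. Inside some of them it makes a second Calderón–Zygmund decomposition, this time of $v$, and it shows that the combined family is sparse. It then uses three constructions of principal cubes. Later extensions, such as [BPQ], follow the same scheme.

### What is new

Our contribution is the proof in Section 3. It has no second decomposition, no principal cubes and no division of the cubes into classes. It rests on two observations. Let $g=|f|v$, and let $\rho_Q$ be the ratio of the averages of $g$ and $v$ over a cube $Q$.

1. The contribution of $Q$ to the level set gains a factor $\min(\rho_Q,1/\rho_Q)^\varepsilon$ over the trivial bound. The gain for small $\rho_Q$ corresponds to the decay lemma of [LOP]. The same Hölder inequality gives a gain for large $\rho_Q$, which is the difficult case in [LOP].
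2. With this two-sided gain, the cubes can be summed by the layer-cake formula in the two quantities $\rho_Q$ and $\operatorname{ess\,inf}_Q u$.

For $v\in A_p$, $1<p<\infty$, the proof gives (1) with

$$
C=C_n\,[u]_{A_1}[v]_{A_\infty}\big(p\,[u]_{A_\infty}+\log [v]_{A_p}\big). \tag{2}
$$

This improves the bound in [LOP, §4], which is

$$
C_n[u]_{A_1}[v]_{A_\infty}\Big([u]_{A_1}[v]_{A_\infty}+[u]_{A_\infty}\max\{p,\,1+\log([v]_{A_p}+1)\}\Big).
$$

Section 4 contains two complements that are not needed for Theorem 1. First, we prove the same bound for Calderón–Zygmund operators without extrapolation, as asked at the end of [LOP]. Second, we show that the quadratic growth in $[u]_{A_1}$ given by (2) is optimal, which disproves a conjecture from [OPR].

## 2. Notation and classical facts

Write $\langle h\rangle_Q=|Q|^{-1}\int_Q h$, $\;w(E)=\int_E w$, and $m_Q=\operatorname{ess\,inf}_Q u$. The weight constants are

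$$
[u]_{A_1}=\sup_Q\frac{\langle u\rangle_Q}{m_Q},\qquad
[v]_{A_p}=\sup_Q\,\langle v\rangle_Q\big\langle v^{-\frac1{p-1}}\big\rangle_Q^{p-1},\qquad
[v]_{A_\infty}=\sup_Q\frac1{v(Q)}\int_Q M(v\mathbf 1_Q).
$$

A family $\mathcal S$ of cubes in a dyadic grid is *$\eta$-sparse* if there are pairwise disjoint sets $E_Q\subset Q$, $Q\in\mathcal S$, with $|E_Q|\ge\eta|Q|$.

The proof of Theorem 1 quotes only three standard facts. All three are also inputs to the original proof.

**(F1) Reverse Hölder inequality** [CF]. If $u\in A_1$, there is $r>1$ such that $\langle u^r\rangle_Q^{1/r}\le 2\langle u\rangle_Q$ for all cubes $Q$. By [HP], one can take $r'=r/(r-1)\le C_n[u]_{A_\infty}\le C_n[u]_{A_1}$.

**(F2)** $[v]_{A_\infty}<\infty$ if and only if $v\in A_p$ for some $1<p<\infty$. Both $p$ and $[v]_{A_p}$ can then be bounded in terms of $n$ and $[v]_{A_\infty}$. See [HaP] for explicit bounds.

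**(F3)** There are $3^n$ dyadic grids $\mathcal D_i$ such that $Mg\le C_n\max_i M^{\mathcal D_i}g$, where $M^{\mathcal D}$ is the maximal operator over the cubes of $\mathcal D$. See [LN].

## 3. Proof of Theorem 1

Put $g=|f|v$ and $a=2^{n+1}$. By (F3), homogeneity and monotone convergence, it suffices to prove

$$
uv\big(\{M^{\mathcal D}g>av\}\big)\le C\int gu
$$

for one dyadic grid $\mathcal D$ and for bounded, compactly supported $g\ge0$. Take $r$ and $p$ from (F1) and (F2), and set

$$
\varepsilon=\frac1{4pr'+\log[v]_{A_p}},\qquad
\varphi(s)=\min(s^{1+\varepsilon},s^{1-\varepsilon}),\qquad
\rho_Q=\frac{\langle g\rangle_Q}{\langle v\rangle_Q}.
$$

**Step 1: the usual covering.** For $k\in\mathbb Z$, let $\mathcal S_k$ be the family of maximal cubes $Q\in\mathcal D$ with $\langle g\rangle_Q>a^k$. Their union is $\Omega_k=\{M^{\mathcal D}g>a^k\}$. For $Q\in\mathcal S_k$, maximality gives $a^k<\langle g\rangle_Q\le 2^na^k$, and therefore

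$$
|Q\cap\Omega_{k+1}|\le a^{-k-1}\int_Q g\le\tfrac12|Q|.
$$

So $\mathcal S=\bigcup_k\mathcal S_k$ is $\frac12$-sparse, with $E_Q=Q\setminus\Omega_{k+1}$.

If $M^{\mathcal D}g(x)>av(x)>0$, choose $k$ with $v(x)\le a^k<av(x)$. Then $x$ lies in some $Q\in\mathcal S_k$, and $v(x)<\langle g\rangle_Q$. Thus, up to a null set,

$$
\{M^{\mathcal D}g>av\}\subset\bigcup_{Q\in\mathcal S}F_Q,\qquad F_Q=\{x\in Q:\ v(x)<\langle g\rangle_Q\}. \tag{3}
$$

**Step 2: one cube.** Since $\varepsilon r'\le\min(1,\frac1{p-1})$, Jensen's inequality and the $A_p$ condition give

$$
\langle v^{\varepsilon r'}\rangle_Q^{1/r'}\le\langle v\rangle_Q^{\varepsilon},\qquad
\langle v^{-\varepsilon r'}\rangle_Q^{1/r'}\le[v]_{A_p}^{\varepsilon}\langle v\rangle_Q^{-\varepsilon}\le e\,\langle v\rangle_Q^{-\varepsilon}.
$$

By Hölder's inequality and (F1), it follows that $\langle uv^{\pm\varepsilon}\rangle_Q\le 2e[u]_{A_1}m_Q\langle v\rangle_Q^{\pm\varepsilon}$. On $F_Q$ we have $v\le\langle g\rangle_Q^{1\mp\varepsilon}v^{\pm\varepsilon}$. Hence, for both choices of sign,

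$$
uv(F_Q)\le\langle g\rangle_Q^{1\mp\varepsilon}\int_Q uv^{\pm\varepsilon}
\le 2e[u]_{A_1}\,m_Q\,\rho_Q^{1\mp\varepsilon}\,v(Q). \tag{4}
$$

The better sign gives $uv(F_Q)\le 2e[u]_{A_1}m_Q\,\varphi(\rho_Q)\,v(Q)$.

**Step 3: the sum.** We claim that every $\eta$-sparse family $\mathcal S\subset\mathcal D$ satisfies

$$
\sum_{Q\in\mathcal S}m_Q\,\varphi(\rho_Q)\,v(Q)\le\frac{2[v]_{A_\infty}}{\eta\,\varepsilon}\int gu. \tag{5}
$$

We may assume that $\mathcal S$ is finite. Put $K=[v]_{A_\infty}/\eta$. For every cube $R$,

$$
\sum_{Q\in\mathcal S,\;Q\subset R}v(Q)\le\frac1\eta\sum_{Q\in\mathcal S,\;Q\subset R}\langle v\rangle_Q|E_Q|\le\frac1\eta\int_R M(v\mathbf 1_R)\le K\,v(R).
$$

For $s,t>0$, let $\mathcal S(s,t)=\{Q\in\mathcal S:\rho_Q>s,\ m_Q>t\}$. The maximal cubes $R$ of this family are disjoint. They lie in $\{u>t\}$ up to null sets, and they satisfy $v(R)\le s^{-1}\int_R g$. Therefore

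$$
\sum_{Q\in\mathcal S(s,t)}v(Q)\le K\sum_R v(R)\le\frac Ks\int_{\{u>t\}}g.
$$

Integrate this inequality against $\varphi'(s)\,ds\,dt$ over $(0,\infty)^2$. The left side becomes the left side of (5). The right side becomes the right side of (5), because

$$
\int_0^\infty\!\!\int_{\{u>t\}}g\,dx\,dt=\int gu,\qquad
\int_0^\infty\frac{\varphi'(s)}s\,ds=\frac{1+\varepsilon}\varepsilon+\frac{1-\varepsilon}\varepsilon=\frac2\varepsilon.
$$

Combining (3), (4) and (5) with $\eta=\frac12$, we obtain

$$
uv\big(\{M^{\mathcal D}g>av\}\big)\le\sum_{Q\in\mathcal S}uv(F_Q)\le\frac{8e}{\varepsilon}\,[u]_{A_1}[v]_{A_\infty}\int gu.
$$

This proves (1) with the constant (2). By (F1) and (F2), that constant is bounded in terms of $n$, $[u]_{A_1}$ and $[v]_{A_\infty}$. $\qquad\blacksquare$

## 4. Two complements

### 4.1. Calderón–Zygmund operators

In [LOP], the estimate for singular integrals is deduced from Theorem 1 by the extrapolation theorem of [CMP]. When $uv\in A_\infty$, there is a direct sparse proof in [CR]. The argument above gives a direct proof in general.

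**Theorem 2.** *Let $T$ be a Calderón–Zygmund operator, $u\in A_1$, and $v\in A_p$ with $1<p<\infty$. Then*

$$
\Big\|\frac{T(fv)}v\Big\|_{L^{1,\infty}(uv)}\le C_{n,T}\,[u]_{A_1}[v]_{A_\infty}\big(p[u]_{A_\infty}+\log[v]_{A_p}\big)\|f\|_{L^1(uv)}.
$$

We use pointwise sparse domination [CAR, LN, L]. For bounded, compactly supported $g$, there are $3^n$ families $\mathcal S_i$, each $\eta_n$-sparse in a dyadic grid, such that almost everywhere

$$
|Tg|\le C_{n,T}\sum_i\sum_{Q\in\mathcal S_i}\langle|g|\rangle_Q\mathbf 1_Q.
$$

*Proof.* Keep the notation of Section 3, and let $\mathcal S\subset\mathcal D$ be finite and $\eta$-sparse. Write

$$
\sum_{Q\in\mathcal S}\langle g\rangle_Q\mathbf 1_Q=G+H,
$$

where $G$ is the sum over the cubes with $\rho_Q>1$, and $H$ is the sum over those with $\rho_Q\le1$. Where $G+H>2v$, either $v<G$ or $v<H$. Hence

$$
uv(\{G+H>2v\})\le\int G^{1-\varepsilon}uv^{\varepsilon}+\int H^{1+\varepsilon}uv^{-\varepsilon}. \tag{6}
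$$

We show that each integral is at most $C_\eta[u]_{A_1}$ times the left side of (5). For the first integral, this follows from the second inequality in (4), since

$$
G^{1-\varepsilon}\le\sum_{\rho_Q>1}\langle g\rangle_Q^{1-\varepsilon}\mathbf 1_Q.
$$

For the second, put $B_Q=\sum_{P\in\mathcal S,\,P\subset Q}\langle g\rangle_P\mathbf 1_P$. For $0\le c\le b$ we have $b^{1+\varepsilon}-c^{1+\varepsilon}\le2(b-c)b^\varepsilon$. Telescoping along the cubes that contain a given point, from smallest to largest (a standard device, cf. [COV]), gives

$$
H^{1+\varepsilon}\le2\sum_{\rho_Q\le1}\langle g\rangle_Q\,B_Q^{\varepsilon}.
$$

Sparseness and Kolmogorov's inequality for the weak $(1,1)$ operator $M^{\mathcal D}$ give

$$
\int_Q B_Q^{1/2}\le\sum_{P\in\mathcal S,\,P\subset Q}\langle g\rangle_P^{1/2}|P|
\le\frac1\eta\int_Q\big(M^{\mathcal D}(g\mathbf 1_Q)\big)^{1/2}
\le\frac2\eta\,|Q|\,\langle g\rangle_Q^{1/2}.
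$$

Now apply Hölder's inequality with exponents $r,2r',2r'$. Since $2\varepsilon r'\le\min(\frac12,\frac1{p-1})$, Jensen's inequality applies as in Step 2, and

$$
\begin{aligned}
\langle g\rangle_Q\int_Q u\,v^{-\varepsilon}B_Q^\varepsilon
&\le|Q|\,\langle g\rangle_Q\,\langle u^r\rangle_Q^{1/r}\,\big\langle v^{-\frac1{p-1}}\big\rangle_Q^{(p-1)\varepsilon}\,\big\langle B_Q^{1/2}\big\rangle_Q^{2\varepsilon}\\
&\le C_\eta[u]_{A_1}\,m_Q\,\rho_Q^{1+\varepsilon}\,v(Q).
\end{aligned}
$$

Summing over the cubes with $\rho_Q\le1$ bounds the second integral as claimed. By (5) and (6),

$$
uv(\{G+H>2v\})\le C_\eta\,\varepsilon^{-1}[u]_{A_1}[v]_{A_\infty}\int gu.
$$

Monotone convergence extends this to infinite $\mathcal S$. Sparse domination and homogeneity then prove the theorem when $fv$ is bounded with compact support.

In particular, the case $v=1$ gives the usual continuous extension $T:L^1(u)\to L^{1,\infty}(u)$. For general $f$, choose bounded, compactly supported $g_j\to fv$ in $L^1(u)$. Along a subsequence, $Tg_j\to T(fv)$ almost everywhere, and Fatou's lemma finishes the proof. $\qquad\blacksquare$

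### 4.2. The dependence on $[u]_{A_1}$ is sharp

Suppose that $[v]_{A_1}$ is bounded. Then (2) with $p=2$ is $O([u]_{A_1}^2)$. Ombrosi, Pérez and Recchi conjectured that (1) holds for $u,v\in A_1$ with $C=C_n[u]_{A_1}[v]_{A_1}$; see [OPR] and [LOP, §4]. In fact the square is necessary.

**Proposition 3.** *For every integer $N\ge2$, there are weights on $\mathbb R$ with $[u]_{A_1}\le2N$ and $[v]_{A_1}\le4$ for which the constant in (1) is at least $N^2/8$.*

*Proof.* For $1\le j\le N$, let $I_j=(2^{-j},2^{1-j})$. Let $c_j$ be its centre, and put $d_j(x)=2|x-c_j|/|I_j|$. Define

$$
u=d_j^{\frac1N-1},\qquad v=\min\big(d_j^{-1/2},\,2^{j-1}\big)\qquad\text{on }I_j,
$$

and $u=v=1$ elsewhere.

For $0<\alpha<1$ we have $[\,|x|^{-\alpha}]_{A_1}\le2/(1-\alpha)$. Affine changes of variable and truncation from above do not increase an $A_1$ constant. So the claimed $A_1$ bounds hold on every interval contained in some $I_j$.

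If $J$ is any other interval, each nonempty piece $J\cap I_j$ reaches an endpoint of $I_j$. Both weights therefore have infimum $1$ on that piece, so their averages there are at most $2N$ and $4$ respectively. The same bounds follow for the averages over $J$. Since $u,v\ge1$, we get $[u]_{A_1}\le2N$ and $[v]_{A_1}\le4$.

Take $f=2^N\mathbf 1_{[0,2^{-N}]}$, so that $fv=f$ and $\|f\|_{L^1(uv)}=1$. For $x\in I_j$,

$$
M(fv)(x)\ge 1/x>2^{j-1}\ge v(x).
$$

Moreover, $v=2^{j-1}$ on the part of $I_j$ where $d_j\le4^{1-j}$. Thus

$$
uv(I_j)\ge2^{j-1}|I_j|\int_0^{4^{1-j}}s^{\frac1N-1}\,ds=\frac N2\,4^{(1-j)/N}\ge\frac N8.
$$

Summing over $j$ gives $uv(\{M(fv)>v\})\ge N^2/8$. $\qquad\blacksquare$

## Credit for the techniques

The cubes in Step 1 are classical. The packing estimate at the start of Step 3 is standard; see [HP]. Sorting a sparse family by the size of averages is a familiar route to endpoint bounds [DLR, CR], and a layer-cake integration over a sparse family appears in [NS]. References to sections of [LOP] are to its March 2017 arXiv version.
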